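\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\io}{\int_\Omega}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title{\bf A short proof of global existence and boundedness for a two-dimensional chemotaxis--haptotaxis model with remodeling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the chemotaxis--haptotaxis system
$$
\left\{\begin{array}{l}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+\mu u(1-u-w),\\
\tau v_t=\Delta v-v+u,\\
w_t=-vw+\eta w(1-u-w),
\end{array}\right.
$$
with no-flux conditions in a smooth bounded planar domain, has a global bounded classical solution for all positive $\tau,\chi,\xi,\eta,\mu$. Boundedness comes from one differential inequality for $\io e^{\xi w}(ue^{-\xi w})^p$. For $p=2$ it yields a logarithmic Lyapunov functional, and for $p=2^k$ it yields the $L^\infty$ bound. A linear Gronwall inequality then shows that a bounded solution can be continued. We quote only linear theory and interpolation inequalities.
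\end{abstract}

\section{Introduction}

Cells that move up the gradient of a signal which they produce themselves are described by the model of Keller and Segel \cite{KS}. In the plane its solutions can blow up in finite time (Herrero and Vel\'azquez \cite{HV}), but any logistic damping prevents this (Osaki et al.\ \cite{OTYM}). To model the invasion of tissue by a tumor, Chaplain and Lolas \cite{CL} added a second attractant, which does not diffuse. Their system is
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+\mu u(1-u-w), & x\in\Omega,\ t>0,\\
\tau v_t=\Delta v-v+u, & x\in\Omega,\ t>0,\\
w_t=-vw+\eta w(1-u-w), & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0, & x\in\partial\Omega,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x), & x\in\Omega.
\end{array}\right.
\end{equation}
The unknowns $u$, $v$, $w$ are the densities of the tumor cells, of an enzyme, and of the extracellular matrix. Since $\partial_\nu v=\partial_\nu w=0$, the condition $\partial_\nu u=0$ is the no-flux condition for the cells.

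Without remodeling ($\eta=0$), Tao \cite{Tao} proved boundedness in two dimensions for every $\mu>0$. Remodeling without cell proliferation, with the term $\eta w(1-w)$, is studied by Jin and Xiang \cite{JX21} and by Mao and Xiang \cite{MX}. In \eqref{sys} with $\eta>0$, the matrix equation contains $u$ itself, so that $\nabla w$ is no smoother in space than $\nabla u$. For this case in the plane, Tao and Winkler \cite{TW14} obtained global solutions when $\tau=0$, and Pang and Wang \cite{PW17} did so when $\tau=1$ and $\mu$ is large. The condition on $\mu$ was removed by Zheng \cite{Z}, by Pang and Wang \cite{PW18} and by C.~Jin \cite{Jin}. The purpose of this note is to give a simpler proof of the following theorem, which is Theorem 1.1 of \cite{Z} together with uniqueness.

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary, and let $\tau,\chi,\xi,\eta,\mu>0$. Suppose that, for some $\vartheta\in(0,1)$,
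$$
u_0,v_0,w_0\in C^{2+\vartheta}(\bar\Omega)\ \text{ are nonnegative},\qquad
\partial_\nu u_0=\partial_\nu v_0=\partial_\nu w_0=0\ \text{ on }\partial\Omega .
$$
Then \eqref{sys} has exactly one solution $(u,v,w)\in\big(C^{2,1}(\bar\Omega\times[0,\infty))\big)^3$. Its components are nonnegative and bounded in $\Omega\times(0,\infty)$.
\end{theorem}

The proof in \cite{Z} first bounds $a=ue^{-\xi w}$ in $L^{p_0}$ for some $p_0$ close to $1$, by weighted maximal regularity and an optimization of constants. It continues with bounds for $\nabla v$ in $L^r$, for $a$ in every $L^p$, and for $\nabla v$ in $L^\infty$, and then runs an iteration with varying exponents. The estimate of $\nabla w$ needed for global existence is referred to \cite[Lemmata 3.5--3.6]{PW17}.

We never compare the remodeling term with the logistic term. The logistic term is used once, in the mass balance. After that, chemotaxis and remodeling are both treated as parts of one potential,
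$$
h=1+u+v+|\nabla v|^2,
$$
of which only the $L^2$ norm matters. The quantity $\|h\|_{L^2}^2$ is controlled by the dissipation of an elementary energy, and it controls the growth of $\ln(1+\io e^{\xi w}a^2)$. Adding a multiple of the energy to this logarithm therefore bounds $u$ in $L^2$, and hence $h$ in $L^2$. This is already enough for the $L^\infty$ bound. No entropy estimate, averaging over time intervals, or uniform bound for $\nabla v$ in $L^\infty$ is needed.

\begin{remark}
The substitution $a=ue^{-\xi w}$ and the integrals $\io e^{\xi w}a^p$ are standard; see \cite{TW14,PW17,Z}. The closest antecedent of our $L^2$ estimate is the argument of Jin and Xiang \cite{JX18} for $w\equiv0$, which follows Stinner, Surulescu and Winkler \cite{SSW}; see also Chen \cite{Chen} for a haptotaxis system. In \cite{JX18}, Ladyzhenskaya's inequality is combined with a Gronwall argument on successive time intervals, which our logarithmic functional replaces. The iteration is that of Alikakos \cite{Al}. Maximal regularity was applied to the remodeling system by Tao and Winkler \cite{TW19}, and we do not regard its use for continuing bounded solutions as a new idea. We have not compared our steps with the full texts of \cite{Jin,PW18,TW19}, and we claim no priority for individual estimates.
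\end{remark}

Section 2 states the linear tools and constructs the local solution. That construction is routine, and is included so that every $\tau>0$ is covered. Section 3 contains all the a priori estimates and the proof of Theorem \ref{main}.

\section{Preliminaries}

We write $Q_T=\Omega\times(0,T)$, $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$ and $\|\varphi\|_{H^1}^2=\|\varphi\|_2^2+\|\nabla\varphi\|_2^2$, and we fix $q>4/(1-\vartheta)$. We use three cases of the Gagliardo--Nirenberg inequality \cite{Ni} in the plane:
\begin{align}
\|\varphi\|_4^2&\le C\|\varphi\|_2\|\varphi\|_{H^1},\label{lad}\\
\|\varphi\|_2^2&\le C\|\varphi\|_1\|\varphi\|_{H^1},\label{nash}\\
\|\nabla\varphi\|_{2q}^2&\le C\|\varphi\|_\infty\|\varphi\|_{W^{2,q}}.\label{gn}
\end{align}
Let $A=1-\Delta$ in $L^2(\Omega)$, with Neumann conditions. It is self-adjoint, $A\ge1$, $\|A^{1/2}\varphi\|_2=\|\varphi\|_{H^1}$, and $\|\varphi\|_{H^2}\le C\|A\varphi\|_2$. Applying \eqref{lad} to $\varphi$ and $\nabla\varphi$ gives
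\begin{equation}\label{w14}
\|\varphi\|_{W^{1,4}}^2\le C\|\varphi\|_{H^1}\|A\varphi\|_2\qquad(\varphi\in D(A)).
\end{equation}
Since $\lambda^\alpha e^{-s\lambda}\le Cs^{-\alpha}e^{-s/2}$ for $\lambda\ge1$ and $\alpha\in\{\frac12,1\}$, the spectral theorem and \eqref{w14} give
\begin{equation}\label{semi}
\|e^{-sA}f\|_{W^{1,4}}\le Cs^{-3/4}e^{-s/2}\|f\|_2\qquad(s>0).
\end{equation}

The next lemma is the classical $L^q$ and Schauder theory of the heat equation; see \cite[Lemma II.3.3, Theorem IV.5.3 and \S IV.9]{LSU} and \cite{DHP}. The constant is independent of $T\le T_0$ because $f$ can be extended by zero.

\begin{lemma}\label{lin}
Let $d>0$, $0<T\le T_0<\infty$ and $f\in L^q(Q_T)$. Let $z_0\in C^{2+\vartheta}(\bar\Omega)$ satisfy $\partial_\nu z_0=0$. Then the problem $z_t=d\Delta z+f$, $\partial_\nu z=0$, $z(0)=z_0$ has a unique solution $z\in W^{2,1}_q(Q_T)$, and
$$
\|z\|_{W^{2,1}_q(Q_T)}+\|z\|_{C([0,T];C^1(\bar\Omega))}\le C(d,q,\Omega,T_0)\big(\|f\|_{L^q(Q_T)}+\|z_0\|_{C^2(\bar\Omega)}\big).
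$$
Moreover $z,\nabla z\in C^{\vartheta,\vartheta/2}(\bar Q_T)$. If $f\in C^{\vartheta,\vartheta/2}(\bar Q_T)$, then $z\in C^{2+\vartheta,1+\vartheta/2}(\bar Q_T)$.
\end{lemma}

With $a=ue^{-\xi w}$, the first equation of \eqref{sys} reads
\begin{equation}\label{div}
u_t=\nabla\cdot\big(e^{\xi w}(\nabla a-\chi a\nabla v)\big)+\mu u(1-u-w).
\end{equation}
Hence $U=(a,v,w)$ is to solve
\begin{equation}\label{asys}
\left\{\begin{array}{l}
a_t=\Delta a-\chi a\Delta v+F(U,\nabla U),\\
\tau v_t=\Delta v-v+ae^{\xi w},\\
w_t=G(U),\\
\partial_\nu a=\partial_\nu v=0,\qquad U(0)=U_0=(a_0,v_0,w_0),
\end{array}\right.
\end{equation}
where $a_0=u_0e^{-\xi w_0}$ and
\begin{align*}
G&=w\big[-v+\eta(1-ae^{\xi w}-w)\big],\\
F&=(\xi\nabla w-\chi\nabla v)\cdot\nabla a+a\big[\mu(1-ae^{\xi w}-w)-\xi G-\chi\xi\nabla v\cdot\nabla w\big].
\end{align*}
Differentiating the third equation gives, for each $x$, a linear ODE for $\nabla w$:
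\begin{equation}\label{gradw}
\nabla w_t=G_w\nabla w+G_a\nabla a+G_v\nabla v .
\end{equation}

\begin{lemma}\label{loc}
Problem \eqref{asys} has a unique maximal solution, defined on some interval $[0,\Tm)$. Its components belong to $C^{2+\vartheta,1+\vartheta/2}(\bar Q_T)$ for all $T<\Tm$, and
\begin{equation}\label{sign}
a\ge0,\qquad v\ge0,\qquad 0\le w\le\rho:=\max\{1,\|w_0\|_\infty\},\qquad \partial_\nu w=0 .
\end{equation}
If $\Tm<\infty$, then $a$ and $v$ do not both belong to $W^{2,1}_q(Q_{\Tm})$.
\end{lemma}

\begin{proof}
By a solution on $[0,T]$ we mean a solution $U\in X_T:=C([0,T];C^1(\bar\Omega))^3$ with $a,v\in W^{2,1}_q(Q_T)$.

\emph{Existence.} Let $T\le1$, and let $B$ be the closed unit ball of $X_T$ centered at $U_0$. Given $\bar U\in B$, define $U$ by solving, in this order and with the initial and boundary data of \eqref{asys},
$$
w_t=G(\bar U),\qquad \tau v_t-\Delta v=\bar ae^{\xi\bar w}-\bar v,\qquad a_t-\Delta a=F(\bar U,\nabla\bar U)-\chi\bar a\Delta v .
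$$
The expressions $G$, $\nabla G$, $F$ and $\bar ae^{\xi\bar w}-\bar v$ define bounded Lipschitz maps from $B$ to $L^\infty(Q_T)$, and $\|f\|_{L^q(Q_T)}\le CT^{1/q}\|f\|_{L^\infty(Q_T)}$. Applying Lemma \ref{lin} to $v-v_0$ and $a-a_0$, and then to differences of two images, we obtain
\begin{align*}
\|\Delta v\|_{L^q(Q_T)}+\|U-U_0\|_{X_T}&\le CT^{1/q},\\
\|\Delta(v_1-v_2)\|_{L^q(Q_T)}+\|U_1-U_2\|_{X_T}&\le CT^{1/q}\|\bar U_1-\bar U_2\|_{X_T}.
\end{align*}
The second line uses the first, through $\bar a_1\Delta v_1-\bar a_2\Delta v_2=(\bar a_1-\bar a_2)\Delta v_1+\bar a_2\Delta(v_1-v_2)$. So $\bar U\mapsto U$ is a contraction of $B$ for small $T$. Every solution lies in $B$ for small $T$, so the solution is also unique near $t=0$.

\emph{Regularity.} Let $U$ be a solution on any interval $[0,T]$. Then $U$, $\nabla a$ and $\nabla v$ lie in $C^{\vartheta,\vartheta/2}(\bar Q_T)$, and by \eqref{gradw} so does $\nabla w$. The last assertion of Lemma \ref{lin} now applies to $v$, and then to $a$. Thus the ODE for $w$ depends on the parameter $x$ in a $C^2$ way, and $D^2w$ solves a linear ODE with coefficients in $C^{\vartheta,\vartheta/2}(\bar Q_T)$. Hence $w\in C^{2+\vartheta,1+\vartheta/2}(\bar Q_T)$ as well. In particular the construction can be restarted at any time in $[0,T]$. This gives a unique maximal solution.

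\emph{Proof of \eqref{sign}.} The equations for $a$ and $w$ can be read as homogeneous linear equations with bounded coefficients. So $a,w\ge0$, and then $v\ge0$. Consequently $w_t\le\eta w(1-w)$, whence $w\le\rho$. On $\partial\Omega$, \eqref{gradw} gives $(\partial_\nu w)_t=G_w\partial_\nu w$, so $\partial_\nu w=0$.

\emph{Continuation.} Suppose that $\Tm<\infty$ and $a,v\in W^{2,1}_q(Q_{\Tm})$. Then $a,v\in C([0,\Tm];C^1(\bar\Omega))$. By \eqref{sign} and \eqref{gradw}, $w_t$ and $\nabla w_t$ are bounded, so $w$ lies in this space too. Thus $U$ is a solution on $[0,\Tm]$ and can be restarted at $\Tm$, contrary to maximality.
\end{proof}

By \eqref{sign}, $(u,v,w)=(ae^{\xi w},v,w)$ solves \eqref{sys} on $[0,\Tm)$, and $a\le u\le e^{\xi\rho}a$. Conversely, a solution of \eqref{sys} of class $C^{2,1}$ up to $t=0$ gives a solution of \eqref{asys}, and is therefore unique.

\section{Proof of the main result}

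In Lemmata \ref{energy}--\ref{sup}, all estimates hold on $(0,\Tm)$, and the constants are independent of $t$ and $p$. We begin with the usual energy, in the notation
$$
E=\frac2\mu\io u+\tau\|v\|_{H^1}^2,\qquad D=1+\|u\|_2^2+\|Av\|_2^2 .
$$

\begin{lemma}\label{energy}
We have $E'+\frac12D\le C$ and $E\le C$.
\end{lemma}

\begin{proof}
Integrating \eqref{div}, and testing $\tau v_t+Av=u$ with $2Av$, we get
$$
\frac2\mu\frac d{dt}\io u\le2\io u-2\|u\|_2^2,\qquad
\tau\frac d{dt}\|v\|_{H^1}^2\le\|u\|_2^2-\|Av\|_2^2 .
$$
Add these and use $2u\le2+\frac12u^2$ to obtain the first claim. The second follows from it because $E\le CD$.
\end{proof}

The next inequality is used for both the $L^2$ and the $L^\infty$ bound. Put
$$
h=1+u+v+|\nabla v|^2,\qquad y_p=\io e^{\xi w}a^p .
$$

\begin{lemma}\label{key}
For $p\in\{2,4,8,\dots\}$ and $z=a^{p/2}$,
\begin{equation}\label{keyineq}
y_p'+y_p+\tfrac12\|z\|_{H^1}^2\le Cp^4\|h\|_2^2\,\|z\|_2^2 .
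\end{equation}
\end{lemma}

\begin{proof}
Since $(e^{\xi w}a^p)_t=pa^{p-1}u_t-(p-1)\xi e^{\xi w}a^pw_t$, equation \eqref{div} gives
\begin{align*}
y_p'={}&-p(p-1)\io e^{\xi w}a^{p-2}\,\nabla a\cdot(\nabla a-\chi a\nabla v)\\
&+\io e^{\xi w}a^p\big[p\mu(1-u-w)-(p-1)\xi w_t\big].
\end{align*}
In the first integral we use
$$
\nabla a\cdot(\nabla a-\chi a\nabla v)\ge\tfrac12|\nabla a|^2-\tfrac12\chi^2a^2h,\qquad
\tfrac12p(p-1)a^{p-2}|\nabla a|^2\ge|\nabla z|^2 .
$$
In the second we use $1-u-w\le h$ and $-w_t\le\rho v+\eta\rho(u+\rho)\le Ch$. As $1\le e^{\xi w}\le e^{\xi\rho}$, this yields $y_p'+\|\nabla z\|_2^2\le Cp^2\io hz^2$. Since $h\ge1$, we also have $y_p+\|z\|_2^2\le C\io hz^2$. Adding, and applying H\"older's inequality and \eqref{lad}, we find
$$
y_p'+y_p+\|z\|_{H^1}^2\le Cp^2\|h\|_2\|z\|_4^2\le Cp^2\|h\|_2\|z\|_2\|z\|_{H^1}.
$$
Young's inequality gives \eqref{keyineq}.
\end{proof}

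\begin{lemma}\label{two}
We have $\|u\|_2+\|v\|_{W^{1,4}}\le C$. In particular, $\|h\|_2+\|v\|_\infty\le C$.
\end{lemma}

\begin{proof}
By \eqref{w14} and the bound for $E$, we have $\|\nabla v\|_4^4\le C\|Av\|_2^2$, and hence $\|h\|_2^2\le CD$. So \eqref{keyineq} with $p=2$ gives $y_2'\le KDy_2$ for some constant $K>0$. Define
$$
L=\ln(1+y_2)+2(K+1)E .
$$
By Lemma \ref{energy},
$$
L'\le KD-(K+1)D+C=C-D .
$$
On the other hand $L\le CD$, because $\ln(1+y_2)\le y_2\le\|u\|_2^2$. Thus $L$ is bounded, and so is $\|u\|_2^2\le e^{\xi\rho}y_2$. Finally,
$$
v(t)=e^{-tA/\tau}v_0+\int_0^{t/\tau}e^{-sA}u(t-\tau s)\,ds,
$$
so \eqref{w14} and \eqref{semi} give $\|v(t)\|_{W^{1,4}}\le C\|Av_0\|_2+C\int_0^\infty s^{-3/4}e^{-s/2}\,ds$. The last assertion follows from $W^{1,4}(\Omega)\hookrightarrow L^\infty(\Omega)$.
\end{proof}

\begin{lemma}\label{sup}
We have $\|a\|_\infty\le C$.
\end{lemma}

\begin{proof}
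Let $N_p=\max\{\|a_0\|_\infty,\ \sup_{t<\Tm}\|a(t)\|_p\}$. By Lemma \ref{energy}, $N_1<\infty$. By Lemma \ref{two} and \eqref{nash}, the right side of \eqref{keyineq} is at most
$$
Cp^4\|z\|_1\|z\|_{H^1}\le\tfrac12\|z\|_{H^1}^2+Cp^8\|z\|_1^2 .
$$
Since $\|z\|_1^2=\|a\|_{p/2}^p$, we obtain $y_p'+y_p\le Cp^8N_{p/2}^p$. Also $y_p(0)\le e^{\xi\rho}|\Omega|N_{p/2}^p$ and $\|a\|_p^p\le y_p$. Hence there is $M\ge1$ such that
$$
N_p\le(Mp^8)^{1/p}N_{p/2}\qquad(p=2,4,8,\dots).
$$
As $\prod_{k\ge1}(M2^{8k})^{2^{-k}}=2^{16}M$, letting $p\to\infty$ gives $\|a\|_\infty\le2^{16}MN_1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By \eqref{sign} and Lemmata \ref{two} and \ref{sup}, the functions $a,u,v,w$ are nonnegative and bounded in $\Omega\times(0,\Tm)$. It remains to prove that $\Tm=\infty$. Suppose that $T:=\Tm<\infty$, and allow the constants to depend on $T$.

Since $u-v$ is bounded, Lemma \ref{lin} shows that $v\in W^{2,1}_q(Q_T)$ and that $\nabla v$ is bounded in $Q_T$. For $t<T$ let
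$$
Y(t)=\|a\|_{W^{2,1}_q(Q_t)}^q<\infty .
$$
As $a$ is bounded, \eqref{gn} gives
\begin{equation}\label{ga}
\int_0^t\|\nabla a\|_{2q}^{2q}\,ds\le CY(t).
\end{equation}
The coefficients of \eqref{gradw} are bounded, so $|\nabla w(x,t)|\le C+C\int_0^t|\nabla a(x,s)|\,ds$. By H\"older's inequality and \eqref{ga},
\begin{equation}\label{gw}
\|\nabla w(t)\|_{2q}^{2q}\le C\big(1+Y(t)\big).
\end{equation}
For every $\varepsilon>0$, the first equation of \eqref{asys} gives
\begin{align*}
|a_t-\Delta a|&\le C|\Delta v|+C(1+|\nabla a|)(1+|\nabla w|)\\
&\le\varepsilon|\nabla a|^2+C_\varepsilon\big(1+|\Delta v|+|\nabla w|^2\big).
\end{align*}
Apply Lemma \ref{lin} on $Q_t$, with $T_0=T$, and insert \eqref{ga} and \eqref{gw}. With $C$ independent of $\varepsilon$, the result is
$$
Y(t)\le C\varepsilon^qY(t)+C_\varepsilon\Big(1+\int_0^tY(s)\,ds\Big)\qquad(0<t<T).
$$
Choose $\varepsilon$ so that $C\varepsilon^q\le\frac12$. By Gronwall's lemma, $Y$ is bounded on $(0,T)$. Thus both $a$ and $v$ belong to $W^{2,1}_q(Q_T)$, which contradicts Lemma \ref{loc}.
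\end{proof}

\begin{remark}
In Lemmata \ref{energy}--\ref{sup}, the matrix enters only through the bounds $0\le w\le\rho$ and $-w_t\le C(1+u+v)$. This is why no relation between $\mu$ and $\xi\eta$ appears. It is also why the bounds are uniform in time, although $\nabla w$ is estimated only on finite intervals.
\end{remark}

\end{document}
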